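\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PG}{\mathrm{PG}}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cameron-Liebler line classes from a cubic surface]{A counting proof for the Cameron-Liebler line classes with parameter $x=\frac{(q+1)^2}{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Cameron-Liebler line class, cubic surface, Klein quadric, polarity, spread}

\begin{abstract}
Feng, Momihara, Rodgers, Xiang and Zou constructed a Cameron-Liebler line class in $\PG(3,q)$ with parameter $(q+1)^2/3$ for every prime power $q\equiv 2\pmod 3$. Their proof rests on a long evaluation of exponential sums. We show that their class consists of the secant lines of a cubic surface together with the images of these lines under a polarity. The theorem then follows from a short count modulo $3$, which is the same for even and odd $q$ and uses neither characters nor discriminants.
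\end{abstract}

\maketitle

\section{Introduction}

A {\it spread} of the projective space $\PG(3,q)$ is a collection of $q^2+1$ pairwise disjoint lines, so that each point is on exactly one of them. A set $\cl$ of lines is a {\it Cameron-Liebler line class with parameter $x$} if it has exactly $x$ lines in common with every spread. The lines on a point give an example with $x=1$, and so do the lines of a plane. A disjoint union of two such examples has $x=2$, and passing to the complement replaces $x$ by $q^2+1-x$. The classes obtained in these ways are regarded as trivial.

The notion goes back to the work of Cameron and Liebler \cite{CL} on orbits of collineation groups, and was developed by Penttila \cite{P}. For its later generalizations and its relation to Boolean functions, see \cite{FI,I}.

The main question is which parameters occur. Restrictions were found by Metsch \cite{Me} and by Gavrilyuk and Metsch \cite{GM}, and a recent preprint of Xiang, Yan and Zou \cite{XYZ2} gives $x>\frac{19}{100}(q+1)^2$ for all nontrivial classes. As for existence, Bruen and Drudge \cite{BD} obtained $x=(q^2+1)/2$ for odd $q$ from an elliptic quadric, and $x=(q^2-1)/2$ was obtained for $q\equiv5,9\pmod{12}$ in \cite{DDMR,FMX}. Starting from examples that Rodgers \cite{R} found by computer, Feng, Momihara, Rodgers, Xiang and Zou \cite{FMRXZ} constructed classes with $x=(q+1)^2/3$ for all $q\equiv2\pmod3$. Theirs was the first infinite nontrivial family in characteristic two. The purpose of this paper is to give a short proof of their theorem.

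The proof in \cite{FMRXZ}, which is the only one known to us, has two stages. The first introduces two multisets $D_1,D_2$ in $\F_{q^3}^*$ and shows that every element of $D_1+D_2$ has multiplicity $1$ or $4$. It compares the discriminants of two cubic polynomials, with a separate trace computation for even $q$. The elements of multiplicity $4$ then define a subset $\M$ of the Klein quadric. The second and much longer stage shows that $\M$ is a tight set, by evaluating sums of incomplete Kloosterman sums with the help of Gauss sums.

Here is an outline of our argument. Let $\X$ be the set of elements of norm one in $\F_{q^3}$, regarded as affine points of $\PG(3,q)$. For a suitable polarity $\perp$, we give each line $\ell$ the weight
\[
 w(\ell)=|\ell\cap\X|+|\ell^\perp\cap\X|.
\]
The Frobenius map, which has order $3$, determines the size of each plane section of $\X$ modulo $3$. Adding over the planes through $\ell$ gives $w(\ell)\equiv1\pmod3$. As no line has more than three points in $\X$, the weight is $1$ or $4$. The total weight of any spread is $2|\X|$, so all spreads have the same number of lines of weight $4$. These lines turn out to be exactly the class of \cite{FMRXZ}.

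The line classes themselves and the pattern of multiplicities $1$ and $4$ are due to \cite{FMRXZ}, and the choice of the norm-one group to \cite{R}. We arrived at $w$ by reading $D_1$ and $D_2$ as incidence counts. This reading makes the second stage unnecessary, and the count modulo $3$ replaces the first. It is a standard principle that a $\{0,1\}$-valued linear combination of point and plane indicators defines a Cameron-Liebler line class \cite{CL,P,FI}. The closest later work is that of Xiang, Yan and Zou \cite{XYZ1}, who obtain the different parameters $(q-2)(q+1)/2$ and $(q-3)(q+1)/2$. They sum a function of the norm along the affine lines of $\F_{q^3}$, and use divisibility results and moment identities to show that the normalized sums are $0$ or $1$.

Section~\ref{sec:pre} sets up coordinates. Section~\ref{sec:const} gives both descriptions of the line class and states the main theorem, which is proved in Section~\ref{sec:proof}. The existence of the classes needs only Subsections~\ref{sub:model}, \ref{sub:L} and~\ref{sub:count}. The other subsections serve to identify them with those of \cite{FMRXZ}.

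\section{Preliminaries}\label{sec:pre}

\subsection{A model of $\PG(3,q)$ and a polarity}\label{sub:model}

From now on $q$ is a prime power with $q\equiv2\pmod3$. Thus $3\neq0$ in $\F_q$, and each $c\in\F_q$ has a unique cube root $c^{1/3}\in\F_q$. Write $\Tr$ and $\N$ for the trace and norm from $\F_{q^3}$ to $\F_q$, and let
\[
 C_0=\{u\in\F_{q^3}:\N(u)=1\},
\]
a group of order $q^2+q+1$. Since $\N(c)=c^3$ for $c\in\F_q$, we have $C_0\cap\F_q=\{1\}$. Hence every element of $\F_{q^3}^*$ is uniquely of the form $c\mu$ with $c\in\F_q^*$ and $\mu\in C_0$.

We take $\F_q\times\F_{q^3}$ as the vector space underlying $\PG(3,q)$, with angle brackets denoting $\F_q$-spans. The plane at infinity is $\pi_\infty=\{0\}\times\F_{q^3}$, and we call $\<(1,u)\>$ the {\it affine point} $u$. The symmetric bilinear form
\[
 B\big((s,u),(t,v)\big)=\Tr(uv)-3st
\]
is nondegenerate, so it defines a polarity $\perp$. For a line $\ell$, the subspace $\ell^\perp$ is again a line, and the planes through $\ell$ are the $q+1$ planes $P^\perp$ with $P\in\ell^\perp$. If two lines $\ell,m$ are disjoint, then so are their polars, because $\ell^\perp\cap m^\perp=(\ell+m)^\perp=0$. Therefore $\cs^\perp=\{\ell^\perp:\ell\in\cs\}$ is a spread whenever $\cs$ is.

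\subsection{The Klein correspondence}\label{sub:klein}

As in \cite{FMRXZ}, the Klein quadric $\Q^+(5,q)$ is modelled by the points $\<(a,b)\>$ of $\F_{q^3}\times\F_{q^3}$ with $\Tr(ab)=0$. For $u,v\in\F_{q^3}$ put
\[
 u\times v=u^qv^{q^2}-u^{q^2}v^q;
\]
this product is also used in \cite[Section 3.1]{XYZ1}. The Klein correspondence \cite[Chapter 15]{H}, a bijection from the lines of $\PG(3,q)$ to the points of $\Q^+(5,q)$, takes the form
\begin{equation}\label{eq:klein}
 \kappa:\ \<(s,u),(t,v)\>\longmapsto\<(sv-tu,\ u\times v)\>.
\end{equation}
Indeed, $\Tr(y(u\times v))$ is the determinant with rows $(r,r^q,r^{q^2})$ for $r=y,u,v$, so it is a nonzero alternating trilinear form over $\F_q$. Choose a basis of $\F_{q^3}$ on which this form has value $1$. The coordinates of $sv-tu$ in this basis are the Pl\"ucker coordinates $p_{01},p_{02},p_{03}$ of the line, and those of $u\times v$ in the trace-dual basis are $p_{23},p_{31},p_{12}$. The equation $\Tr(ab)=0$ is then the Pl\"ucker relation. Any other choice of Klein correspondence differs from $\kappa$ by a collineation or correlation of $\PG(3,q)$, and these map spreads to spreads.

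For $\mu\in C_0$, let $g_\mu$ be the collineation $(s,u)\mapsto(s,\mu u)$. Since $(\mu u)\times(\mu v)=\mu^{-1}(u\times v)$, it acts on $\Q^+(5,q)$ by $\<(a,b)\>\mapsto\<(\mu a,\mu^{-1}b)\>$. Let $O_{(a,b)}$ be the orbit of $\<(a,b)\>$ under these maps, and put
\[
 T_0=\{z\in\F_{q^3}^*:\Tr(z)=0\}.
\]
Because $\F_{q^3}^*=\F_q^*C_0$, the quadric is the union of $O_{(0,1)}$, $O_{(1,0)}$ and the orbits $O_{(1,z)}$ with $z\in T_0$.

\section{The line classes with parameter $x=(q+1)^2/3$}\label{sec:const}

\subsection{The set $\cl$}\label{sub:L}

Let
\[
 \X=\{\<(1,u)\>:u\in C_0\}.
\]
This is the set of $\F_q$-rational points of the cubic surface $\N(u)=s^3$, and $|\X|=q^2+q+1\equiv1\pmod3$. Define the {\it weight} $w(\ell)$ of a line $\ell$, and the line set $\cl$, by
\[
 w(\ell)=|\ell\cap\X|+|\ell^\perp\cap\X|,\qquad \cl=\{\ell:w(\ell)=4\}.
\]

\subsection{The sets $E$ and $\M$}\label{sub:M}

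Let $L_0=T_0\cap C_0$ and $\beta=-1/3\in\F_q$. Then $T_0=\F_q^*L_0$ and $|L_0|=q+1$. The construction of \cite{FMRXZ} starts from the following multisets of elements of $T_0$:
\begin{align*}
 D_1&=\big[\,\xi\,\N(\lambda+\xi^q-\xi^{q^2})^{1/3}:\ \xi\in L_0,\ \lambda\in\F_q\,\big],\\
 D_2&=\big[\,\beta^{-1}\xi\,\N(\lambda+\xi^q-\xi^{q^2})^{-1/3}:\ \xi\in L_0,\ \lambda\in\F_q\,\big].
\end{align*}
The norms here are nonzero. To see this, note that $T_0\cap\F_q=\emptyset$. Thus $\xi\notin\F_q$, so $\xi^q-\xi^{q^2}$ lies in $T_0$ and hence outside $\F_q$.

\begin{theorem}\label{main}
Let $q\equiv2\pmod3$ be a prime power.
\begin{enumerate}
 \item[(i)] Every line of $\PG(3,q)$ has weight $1$ or $4$, and $\cl$ is a Cameron-Liebler line class with parameter $(q+1)^2/3$.
 \item[(ii)] There is a subset $E$ of $T_0$, of size $(q+1)^2/3$, such that $D_1+D_2=3E+T_0$ as multisets. The image of $\cl$ under the Klein correspondence is $\M=\bigcup_{z\in E}O_{(1,z)}$.
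\end{enumerate}
\end{theorem}

The identity in (ii) determines $E$, and it is how $E$ is defined in \cite[Proposition 3.4]{FMRXZ}. So Theorem~\ref{main} contains both that proposition and the main theorem \cite[Theorem 3.5]{FMRXZ}, which says that $\M$ corresponds to a Cameron-Liebler line class with parameter $(q+1)^2/3$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Counting modulo $3$}\label{sub:count}

We begin with the plane sections of $\X$. These count elements with prescribed trace and norm, about which much finer information is available (see \cite{Mo}). We need only the familiar step of grouping such elements into sets of conjugates.

\begin{lemma}\label{planes}
For every point $P$ of $\PG(3,q)$,
\[
 |P^\perp\cap\X|\equiv
 \begin{cases}
  1\pmod3,&\text{if }P\in\X,\\
  0\pmod3,&\text{otherwise}.
 \end{cases}
\]
\end{lemma}

\begin{proof}
The point $\<(1,0)\>$ is not in $\X$, and its polar plane $\pi_\infty$ misses $\X$. Any other point can be written as $P=\<(t,\mu)\>$ with $t\in\F_q$ and $\mu\in C_0$, and then $P\in\X$ if and only if $t=1$. The affine point $u$ is on $P^\perp$ if and only if $\Tr(\mu u)=3t$. Substituting $y=\mu u$, we see that $|P^\perp\cap\X|$ is the size of
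\[
 Y=\{y\in C_0:\Tr(y)=3t\}.
\]
The map $y\mapsto y^q$ permutes $Y$ with orbits of length $1$ or $3$. As $C_0\cap\F_q=\{1\}$, the only possible fixed point is $1$. Finally, $\Tr(1)=3$, so $1\in Y$ if and only if $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $\ell$ be a line. The planes through $\ell$ cover each point of $\ell$ exactly $q+1$ times and every other point once, so
\[
 \sum_{P\in\ell^\perp}|P^\perp\cap\X|=|\X|+q\,|\ell\cap\X|.
\]
Modulo $3$, the left side is $|\ell^\perp\cap\X|$ by Lemma~\ref{planes}, and the right side is $1-|\ell\cap\X|$. Hence $w(\ell)\equiv1\pmod3$.

A line in $\pi_\infty$ misses $\X$. The affine points of any other line are $u+\lambda v$, $\lambda\in\F_q$, for some $u,v$ with $v\ne0$, and
\[
 \N(u+\lambda v)-1=(u+\lambda v)(u^q+\lambda v^q)(u^{q^2}+\lambda v^{q^2})-1
\]
is a polynomial of degree exactly $3$ in $\lambda$. So every line has at most three points in $\X$. Thus $0\le w(\ell)\le6$, and therefore $w(\ell)\in\{1,4\}$.

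Now let $\cs$ be a spread. Both $\cs$ and $\cs^\perp$ cover each point of $\X$ exactly once, so
\[
 (q^2+1)+3\,|\cl\cap\cs|=\sum_{\ell\in\cs}w(\ell)=2\,|\X|=2(q^2+q+1).
\]
This gives $|\cl\cap\cs|=(q+1)^2/3$.
\end{proof}

\subsection{The Klein image of $\cl$}\label{sub:ident}

For $z\in T_0$, let $\ell_z$ be the line with $\kappa(\ell_z)=\<(1,z)\>$.

\begin{lemma}\label{mult}
The multiplicities of $z\in T_0$ in $D_1$ and $D_2$ are $|\ell_z^\perp\cap\X|$ and $|\ell_z\cap\X|$, respectively.
\end{lemma}

\begin{proof}
Write $z=\theta\xi$ with $\theta\in\F_q^*$ and $\xi\in L_0$. This factorization is unique, so only the terms of $D_1$ and $D_2$ indexed by this $\xi$ can equal $z$. Put $\eta=\xi^q-\xi^{q^2}$. Then
\begin{equation}\label{eq:ids}
 \eta\times1=-3\xi,\qquad \Tr(\xi\eta)=0,\qquad \Tr(\xi\eta^2)=-9.
\end{equation}
The first identity holds because $\eta^q-\eta^{q^2}=\xi^q+\xi^{q^2}-2\xi$, and the second because $\xi^{1+q}$ and $\xi^{1+q^2}$ are conjugate. For the third, we have
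\[
 \xi\eta^2=\xi(\xi^q+\xi^{q^2})^2-4\N(\xi)=\xi^3-4,
\]
and $\Tr(\xi^3)=3\N(\xi)=3$, since $a^3+b^3+c^3=3abc$ whenever $a+b+c=0$.

It follows that
\[
 \ell_z=\<(1,\beta\theta\eta),\,(0,1)\>,\qquad
 \ell_z^\perp=\<(\theta,\xi\eta),\,(0,\xi)\>.
\]
Indeed, by \eqref{eq:klein} and \eqref{eq:ids} the first span has Klein image $\<(1,\theta\xi)\>$. The four values of $B$ between the generators of the two spans are
\[
 \beta\theta\Tr(\xi\eta^2)-3\theta,\qquad \beta\theta\Tr(\xi\eta),\qquad \Tr(\xi\eta),\qquad \Tr(\xi),
\]
and all of them vanish.

Thus the affine points of $\ell_z^\perp$ are $\theta^{-1}\xi(\lambda+\eta)$, $\lambda\in\F_q$, and such a point has norm one exactly when $\theta=\N(\lambda+\eta)^{1/3}$. The affine points of $\ell_z$ are $\beta\theta(\lambda+\eta)$, $\lambda\in\F_q$, and such a point has norm one exactly when $\theta=\beta^{-1}\N(\lambda+\eta)^{-1/3}$. These two conditions say that $z$ is the term indexed by $(\xi,\lambda)$ in $D_1$ and in $D_2$, respectively.
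\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{mult}, each $z\in T_0$ has multiplicity $w(\ell_z)$ in $D_1+D_2$. By part (i), we get
\[
 D_1+D_2=3E+T_0,\qquad\text{where } E=\{z\in T_0:\ell_z\in\cl\}.
\]
Comparing sizes gives $3|E|=2q(q+1)-(q^2-1)=(q+1)^2$.

Each $g_\mu$ preserves $\X$, and $(g_\mu\ell)^\perp=g_{\mu^{-1}}(\ell^\perp)$ by the definition of $B$. So $g_\mu$ preserves weights, and $\kappa(\cl)$ is a union of orbits. For $z\in T_0$, it contains $O_{(1,z)}$ if and only if $z\in E$.

It remains to exclude $O_{(1,0)}$ and $O_{(0,1)}$. The line $m=\<(1,0),(0,1)\>$ meets $\X$ only in the affine point $1$, and $m^\perp\subseteq\pi_\infty$ misses $\X$. Hence $w(m)=w(m^\perp)=1$. By \eqref{eq:klein}, $\kappa(m)\in O_{(1,0)}$ and $\kappa(m^\perp)\in O_{(0,1)}$. Therefore $\kappa(\cl)=\M$.
\end{proof}

\section{Concluding Remarks}

The authors of \cite{FMRXZ} observe that a simple geometric description of their classes appears hard to find. Theorem~\ref{main} supplies one. Since all weights are $1$ or $4$, a line $\ell$ belongs to $\cl$ if and only if $\ell$ or $\ell^\perp$ has at least two points in $\X$. Moreover, the tangent plane of the surface $\N(u)=s^3$ at $\<(1,\mu)\>\in\X$ has equation $\Tr(\mu^{-1}u)=3s$, so it is $\<(1,\mu^{-1})\>^\perp$. The polarity therefore interchanges the points of $\X$ with the tangent planes at these points, which explains the coefficient $3$ in $B$. Consequently, {\it a line is in $\cl$ if and only if it joins two points of $\X$ or is the intersection of the tangent planes at two points of $\X$.}

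This description also shows at once that $\cl$ is invariant under the polarity, under the maps $g_\mu$, and under $(s,u)\mapsto(s,u^q)$. The determination of the full stabilizer in $\mathrm{PSL}(4,q)$ is a separate result of \cite[Section 5]{FMRXZ}, which we have not revisited.

\end{document}
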